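\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{float}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Cl}{\mathcal C}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\An}{\mathfrak A_n}
\newcommand{\supp}{\operatorname{supp}}

\title[The exact threshold for class squares]
{The Exact Threshold for the Square of a Conjugacy Class
to Cover the Alternating Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Larsen and Shalev showed that the conjugacy class of a permutation with few
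cycles has square equal to the alternating group. We determine how many cycles
can be allowed. For \(n\ge10^4\), every class of \(\Sn\) with at most
\(\lceil n/4\rceil+1\) cycles has square \(\An\), and this fails with one more
cycle. Keller, Lifshitz, and Sheinfeld asked for the least density that forces
the square of a normal subset of \(\Sn\) to contain \(\An\). We show that it is
\(\exp(-\frac14n\log n+\kappa n+O(n^{3/4}))\) for an explicit constant
\(\kappa\). In particular, the critical exponent in Shalev's robust form of
Thompson's conjecture for alternating groups is \(3/4\). Keller, Lifshitz,
Marmor, and Sheinfeld proved that conjecture in September 2026.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

For \(\sigma\in\Sn\), let \(\Cl_\sigma\) be its conjugacy class and
\(\ell(\sigma)\) its number of cycles, fixed points included. We call
\(\sigma\) \emph{covering} if \(\Cl_\sigma^2=\An\). Gleason observed that an
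\(n\)-cycle is covering; see \cite[Proposition~4]{Husemoller}. Bertram
\cite{Bertram} showed that, for \(n\ge5\), an \(l\)-cycle is covering exactly
when \(l\ge\lfloor3n/4\rfloor\). The problem studied here is how few cycles, or
how large a class, guarantee that an arbitrary permutation is covering.

Larsen and Shalev proved that, for large \(n\), it is enough to have at most
\(n^{1/128}\) cycles \cite{LS09}, and then at most \(n^{1/4-\varepsilon}\)
cycles \cite{LS08}. They could allow \((1/4-\varepsilon)n\) cycles when there
are no fixed points and at most \(n^{1-\varepsilon}\) cycles of length two
\cite[Theorem~1.10]{LS08}. They also treated the types \([k^{n/k}]\) with
\(k\ge4\) \cite[Theorem~1.12]{LS08}. Larsen and Tiep \cite{LT} dealt with the
classes that split in \(\An\). Keller, Lifshitz, and Sheinfeld \cite{KLS}
raised the general bound to \(n^{2/5-\varepsilon}\) by means of
hypercontractivity. They singled out the open problem of determining the least
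density that forces a normal (that is, conjugation-invariant) subset
\(W\subseteq\Sn\) to satisfy \(W^2\supseteq\An\). For three factors, Dona
\cite{Dona} showed that any three classes of \(\An\) of size at least
\(|\An|^{1-\delta}\) have product \(\An\), for some \(\delta>0\).

Shalev \cite{Shalev} conjectured that there is an \(\varepsilon>0\) such that
every class of size greater than \(|G|^{1-\varepsilon}\) in a finite simple
group \(G\) has a square containing \(G\setminus\{1\}\). Sheinfeld
\cite{Sheinfeld} showed that this fails in general. In September 2026, Keller,
Lifshitz, Marmor, and Sheinfeld \cite{KLMS} proved it for alternating groups,
so the existence of such an \(\varepsilon\) for \(\An\) is due to them. (We
know that preprint only in part, and we use nothing from it.) Our concern is
the location of the threshold. We find it exactly for the number of cycles,
and up to a subexponential factor for the size. To our knowledge, neither was
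known.

\begin{theorem}[Main theorem]\label{thm:main}
Let \(n\ge10^4\). Every \(\sigma\in\Sn\) with
\[
  \ell(\sigma)\le\lceil n/4\rceil+1
\]
is covering. Some permutation with \(\lceil n/4\rceil+2\) cycles is not.
\end{theorem}

The example in the second assertion is Bertram's. The proof of the first
assertion also yields a criterion that allows many more cycles. It depends on
the cycle lengths modulo three.

\begin{definition}[Weight]
Put \(\omega(3)=3\). For \(k\ne3\), put \(\omega(k)=0,4,2\) according as
\(k\equiv0,1,2\pmod3\). The \emph{weight} \(\omega(\sigma)\) is the sum of
\(\omega(k)\) over all cycles of \(\sigma\), where \(k\) is the length of the
cycle. Let \(L(\sigma)\) be the number of letters in cycles of length at least
four.
\end{definition}

\begin{theorem}[Weighted criterion]\label{thm:weight}
Let \(\sigma\in\Sn\) satisfy \(L(\sigma)\ge24\sqrt n\). If \(\sigma\) is
fixed-point-free, or if \(\omega(\sigma)\le n-6\), then \(\sigma\) is covering.
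\end{theorem}

The order \(\sqrt n\) cannot be lowered, and the role of the residue \(1\)
reflects an actual obstruction; see Lemma~\ref{lem:obstructions}. That
obstruction also governs the density problem. Put
\begin{equation}\label{eq:kappa}
  F(x)=\sum_{j\ge0}\frac{x^{3j+1}}{3j+1},\qquad
  \kappa=\frac14\log\Bigl(4e\min_{0<x<1}\frac{F(x)}{x^4}\Bigr)\approx0.74 .
\end{equation}

\begin{theorem}[Density threshold]\label{thm:density}
Let \(M(n)\) be the largest size of a normal subset of \(\Sn\) whose square
does not contain \(\An\setminus\{1\}\). Then
\[
  \log\frac{M(n)}{n!}=-\frac n4\log n+\kappa n+O(n^{3/4}).
\]
The same formula holds for the largest conjugacy class of \(\Sn\), the largest
normal subset of \(\An\), and the largest conjugacy class of \(\An\) with this
property.
\end{theorem}

Thus Shalev's statement holds in large alternating groups for every
\(\varepsilon<1/4\) and fails for every \(\varepsilon>1/4\). We do not classify
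all covering permutations, and the constants \(10^4\) and \(24\) are not
optimized.

Here is a sketch of the argument. The details occupy
Sections~\ref{sec:preliminaries}--\ref{sec:residual}.

\par\medskip
\noindent\textbf{The gluing move.}\par\nopagebreak
\smallskip
Every commutator \(\sigma\tau\sigma^{-1}\tau^{-1}\) lies in \(\Cl_\sigma^2\).
Multiplying \(\tau\) by a transposition multiplies the commutator by two
transpositions. If these form a forest on the cycles of the commutator, the new
cycle lengths are the weights of the components. We can therefore assemble any
prescribed cycle type from small commutators supported on short intervals of
the cycles of \(\sigma\), provided that the intervals can be packed exactly.

\par\medskip
\noindent\textbf{Relation to earlier work.}\par\nopagebreak
\smallskip
The plan resembles that of Liu, Sun, Xu, Ye, and Zhou \cite{LSXYZ} on the
Hurwitz existence problem. They control a product by an incidence forest,
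choose reductions that preserve an admissibility condition, expand back, and
handle a residual case separately. Our argument has the number of
factors fixed and the number of letters decreasing.

Placing small factorizations on disjoint intervals, and lengthening a cycle by
conjugating one factor by a transposition, are devices of Larsen and Shalev
\cite[Proposition~6.1]{LS09} and Larsen and Tiep \cite[Section~3]{LT}. Their
packings leave letters unused, so the target must have many fixed points
(\(8\ell(\sigma)+9\) in \cite{LT}). The new ingredient here is a packing that
uses every letter, including the fixed points of \(\sigma\).
Theorems~\ref{thm:main} and~\ref{thm:weight} need no outside result except the
Riemann--Hurwitz inequality. Theorem~\ref{thm:density} also uses standard
counting estimates and, for \(\An\), a theorem of Larsen and Tiep.

\par\medskip
\noindent\textbf{Proof strategy.}\par\nopagebreak
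\smallskip
Pair off equal cycles of the target. Each such pair can be glued together from
pairs of \(2\)-cycles and pairs of \(3\)-cycles. The remaining nontrivial
cycles have distinct lengths, so there are \(O(\sqrt n)\) of them. We group
them into \emph{blocks} of one or two cycles.

\medskip
\noindent\textbf{Case 1: there are no blocks.}
The fixed points of \(\sigma\) are absorbed one or two at a time, by moves that
preserve a numerical inequality. The remaining letters are cut into intervals
of lengths two and three. This can fail only because of a congruence modulo
four.

\medskip
\noindent\textbf{Case 2: there are blocks.}
At the cost of boundedly many letters, a block is replaced by pairs of equal
cycles, and the inequality is again preserved. If the congruence obstruction
appears after the last block, we remake that block so that two more intervals
of length three are consumed.

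\medskip
Section~\ref{sec:preliminaries} contains the non-covering examples, the gluing
lemma, and the small commutators. Section~\ref{sec:no-blocks} treats Case~1.
Section~\ref{sec:blocks} reduces the blocks, and Section~\ref{sec:residual}
removes the congruence obstruction. The three theorems are deduced in
Section~\ref{sec:proofs}.

\section{Preliminaries and gluing tools}\label{sec:preliminaries}

We begin with the examples that show our results to be sharp. We then describe
the pieces from which commutators will be built and formulate the packing
problem. The last subsection introduces the inequality that the reductions
preserve. Products are composed from right to left.

\subsection{Elementary obstructions}

If \(\alpha,\beta\) generate a transitive group on \(d\) letters, the
Riemann--Hurwitz formula \cite[Chapter~1]{LZ} gives
\begin{equation}\label{eq:RH}
  \chi:=\ell(\alpha)+\ell(\beta)+\ell(\alpha\beta)-d\le2 .
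\end{equation}
For an intransitive group, we apply this to each orbit.

\begin{lemma}[Three non-covering families]\label{lem:obstructions}
The permutation \(\sigma\in\Sn\) is not covering in each of these cases.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item \textnormal{(Bertram \cite{Bertram})} \(n\ge12\), and \(\sigma\) is a
cycle of length \(\lfloor3n/4\rfloor-1\).
\item \(n\ge4\), all cycle lengths of \(\sigma\) are \(1\) modulo \(3\), and
\(\ell(\sigma)\ge n/4+3\).
\item \(n\) is sufficiently large, one cycle of \(\sigma\) has length
\(l\le\sqrt n\), and all other cycles have length \(2\).
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we choose \(g\in\An\) and suppose that \(g=\alpha\beta\) with
\(\alpha,\beta\in\Cl_\sigma\).

(a) Let \(g\) have one cycle of length \(2,5,4,3\) according as
\(n\equiv0,1,2,3\pmod4\), and let all its other cycles have length \(2\). Then
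\(\ell(g)=n-2\lceil n/4\rceil\), so \(g\) is even. The supports of \(\alpha\)
and \(\beta\) cover all letters, and they meet because each has more than
\(n/2\) elements. Hence the group is transitive. Since
\(\ell(\sigma)=\lceil n/4\rceil+2\), we get \(\chi=4\), contrary to
\eqref{eq:RH}.

(b) Let \(s\in\{0,1,2,3\}\) be the residue of \(n\) modulo \(4\), and let \(g\)
be an involution with \(s\) fixed points. On an orbit of size \(d\) containing
none of them, \(\alpha\) and \(\beta\) each have a number of cycles congruent
to \(d\) modulo \(3\). Thus \(\chi\equiv2d+d/2-d=3(d/2)\equiv0\pmod3\), and so
\(\chi\le0\). Summing over all orbits gives
\(2\ell(\sigma)+(n+s)/2-n\le2s\). Hence \(\ell(\sigma)\le(n+9)/4\), a
contradiction.

(c) Choose \(q\equiv n\pmod2\) with \(\sqrt n+2<q\le\sqrt n+4\). Let \(g\) have
cycle lengths \(1,2,\ldots,q-1,n-\binom q2\), which are distinct for large
\(n\). On an orbit where \(\alpha\) and \(\beta\) are both fixed-point-free
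involutions, their product has two cycles of equal length. Therefore every
orbit contains the distinguished cycle of \(\alpha\) or of \(\beta\), and there
are at most two orbits. Now \eqref{eq:RH} gives \((n-l+2)+q-n\le4\), which is
false.
\end{proof}

\subsection{Commutators and forest gluing}

Fix \(\sigma\in\Sn\) until the end of Section~\ref{sec:residual}. For
\(\tau\in\Sn\), put
\[
  \tau^+=\sigma\tau\sigma^{-1},\qquad
  \gamma(\tau)=\tau^+\tau^{-1}=\sigma\cdot(\tau\sigma^{-1}\tau^{-1}).
\]
Then \(\gamma(\tau)\in\Cl_\sigma^2\). The set \(\Cl_\sigma^2\) is normal in
\(\Sn\) and contained in \(\An\). Hence \(\sigma\) is covering if every even
cycle type is the type of some \(\gamma(\tau)\).

\begin{definition}[Patches and faces]
A \emph{patch} is a pair \((X,\tau)\), where \(X\) is a set of letters
containing both \(\supp\tau\) and \(\sigma(\supp\tau)\). Then \(\gamma(\tau)\)
is supported in \(X\). Its orbits on \(X\), including those of size one, are
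the \emph{faces} of the patch. An \emph{arrow} is a pair \(x\to\sigma x\) with
both ends in \(X\). It is a \emph{loop} at a face if both ends lie in that
face.
\end{definition}

Let \((X_1,\tau_1)\) and \((X_2,\tau_2)\) be patches on disjoint sets. Both
\(\tau_i\) and \(\tau_i^+\) are supported in \(X_i\), so
\(\gamma(\tau_1\tau_2)=\gamma(\tau_1)\gamma(\tau_2)\). Thus their \emph{union}
\((X_1\cup X_2,\tau_1\tau_2)\) is a patch with the faces of both.

The next lemma can be viewed as the two-edge case of the forest principle in
\cite[Section~2.4]{LSXYZ}, applied to a commutator. The case of a loop and two
faces of size one appears in \cite[Section~3]{LT}.

\begin{lemma}[Gluing]\label{lem:gluing}
In a patch \((X,\tau)\), let \(x\to\sigma x\) run from a face \(U\) to a face
\(V\), where \(U=V\) is allowed. Let \(y\to\sigma y\) run from \(U'\) to
\(V'\), where \(U'\ne V'\) and \(U',V'\notin\{U,V\}\). Then \((X,(x\,y)\tau)\)
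is a patch. Its faces are obtained by uniting \(U\) with \(U'\) and \(V\) with
\(V'\).
\end{lemma}

\begin{proof}
The support condition holds because \(x,y,\sigma x,\sigma y\in X\). We have
\[
  \gamma\bigl((x\,y)\tau\bigr)=(\sigma x\ \sigma y)\,\gamma(\tau)\,(x\,y).
\]
Multiplication on either side by a transposition of letters from different
cycles unites those cycles. The right factor unites \(U\) and \(U'\). After
this, \(V'\) is still a cycle, and it contains \(\sigma y\) but not
\(\sigma x\). The left factor therefore performs the second union.
\end{proof}

\begin{definition}[Rungs and cores]
A \emph{\(j\)-rung} consists of two distinct faces of size \(j\) joined by an
arrow. A \emph{core of type \((a)\)} is a face of size \(a\) with a loop. A
\emph{core of type \((a,a')\)} consists of a face of size \(a\) with a loop and
another face of size \(a'\), joined to the first by an arrow in either
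direction.
\end{definition}

By Lemma~\ref{lem:gluing}, gluing a \(j\)-rung to an arrow between two faces
enlarges each of them by \(j\). Gluing it to a loop enlarges that face by
\(2j\). The arrow or loop remains available afterwards. In particular, an
\(i\)-rung and a \(j\)-rung glue to an \((i+j)\)-rung.

\subsection{Seventeen small patches}

A \emph{single} is a fixed point of \(\sigma\). For \(k\ge2\), a
\emph{\(k\)-segment} is a sequence \(x,\sigma x,\ldots,\sigma^{k-1}x\) of
distinct letters.

The second column of Table~\ref{tab:patches} lists disjoint pieces. An entry
\(k\ge2\) stands for a \(k\)-segment, \(1\) for a single, and \(2^\circ\) for a
whole \(2\)-cycle of \(\sigma\). The letters are numbered \(1,2,\ldots\) along
the pieces in the order shown. An entry \(i\) in the fifth column denotes the
arrow \(i\to i+1\) that joins the two faces of a rung or core. In every core,
the loop is \(1\to2\).

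\begin{table}[H]
\centering
\footnotesize
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llllll@{}}
\hline
 & Pieces & \(\tau\) & \(\gamma(\tau)\) & Arrows & Faces\\
\hline
P1 & \(2\) & identity & \((1)(2)\) & \(1\) & \(1\)-rung\\
P2 & \(3,1\) & \((1\ 2\ 4)\) & \((1\ 2)(3\ 4)\) & \(2\) & \(2\)-rung\\
P3 & \(4,1,1\) & \((1\ 5)(3\ 6)\) & \((1\ 2\ 5)(3\ 4\ 6)\) & \(2\)
   & \(3\)-rung\\
P4 & \(3,3\) & \((1\ 2\ 4\ 5)\) & \((1\ 6\ 2)(3\ 5\ 4)\) & \(2\)
   & \(3\)-rung, or core \((3,3)\)\\
P5 & \(5,3\) & \((1\ 4\ 6\ 3\ 2\ 7)\) & \((1\ 4)(2\ 8)(3\ 6)(5\ 7)\)
   & \(2,4\) & two \(2\)-rungs\\
P6 & \(3,3,3,3\) & \((1\ 4)(2\ 7\ 5\ 10)(8\ 11)\)
   & \((1\ 4)(2\ 10)(3\ 8)(5\ 7)(6\ 11)(9\ 12)\) & \(1,5,8\)
   & three \(2\)-rungs\\
P7 & \(3,3,2^\circ\) & \((1\ 5\ 7)(2\ 8\ 4)\)
   & \((1\ 5)(2\ 4)(3\ 7)(6\ 8)\) & \(1,7\) & two \(2\)-rungs\\
\hline
P8 & \(3\) & \((1\ 2)\) & \((1\ 3\ 2)\) & & core \((3)\)\\
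P9 & \(2,1\) & \((1\ 3)\) & \((1\ 2\ 3)\) & & core \((3)\)\\
P10 & \(3,1,1\) & \((1\ 4)(2\ 5)\) & \((1\ 2\ 3\ 5\ 4)\) & & core \((5)\)\\
P11 & \(4\) & \((1\ 2)\) & \((1\ 3\ 2)(4)\) & \(3\) & core \((3,1)\)\\
P12 & \(3,1\) & \((1\ 4)\) & \((1\ 2\ 4)(3)\) & \(2\) & core \((3,1)\)\\
P13 & \(4,1,1\) & \((1\ 6)(2\ 3\ 5)\) & \((1\ 2\ 3\ 6)(4\ 5)\) & \(3\)
   & core \((4,2)\)\\
P14 & \(4,1,1\) & \((1\ 5)(2\ 6)\) & \((1\ 2\ 3\ 6\ 5)(4)\) & \(3\)
   & core \((5,1)\)\\
P15 & \(3,3\) & \((1\ 2\ 4)\) & \((1\ 4\ 3\ 5\ 2)(6)\) & \(5\)
   & core \((5,1)\)\\
\hline
P16 & \(3,3,3\) & \((1\ 7\ 4\ 8)(2\ 5)\) & \((1\ 5\ 8\ 4\ 7)(2\ 9)(3\ 6)\)
   & \(2\) & \(2\)-rung and size \(5\)\\
P17 & \(3,3,2,2\) & \((1\ 9\ 4\ 7)(2\ 5)\)
   & \((1\ 7\ 4\ 9)(5\ 10)(2\ 8)(3\ 6)\) & \(2\)
   & \(2\)-rung and sizes \(4,2\)\\
\hline
\end{tabular}
\caption{Patches on short segments and singles.}
\label{tab:patches}
\end{table}

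\begin{lemma}[Small patches]\label{lem:patches}
Each line of Table~\ref{tab:patches} defines a patch with the stated faces,
wherever its disjoint pieces lie in the cycles of \(\sigma\).
\end{lemma}

\begin{proof}
The permutation \(\tau\) fixes the last letter of every segment other than the
piece \(2^\circ\). Hence \(\sigma(\supp\tau)\) lies in the pieces. Moreover,
\(\tau^+\) is obtained from the cycle notation of \(\tau\) by replacing each
letter \(i\) of a segment by \(i+1\) and leaving singles unchanged. In P7, the
letters \(7\) and \(8\) are interchanged instead. Multiplying out
\(\tau^+\tau^{-1}\) gives the fourth column, from which the last two columns
can be read.
\end{proof}

We use two further facts without comment. Any letter \(x\) gives a patch
\((\{x\},1)\) with one face of size one. Also, \(j\) disjoint \(2\)-segments
give a \(j\)-rung, by P1 and gluing.

\subsection{Packing data, reductions, and expansion}

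\begin{definition}[Packing datum]
A \emph{board} is a set of letters partitioned into singles and segments. These
segments are its \emph{rows}, and a \emph{\(k\)-row} is a row of length \(k\).
A \emph{block} is either an \emph{odd block} \((c)\), with \(c\ge3\) odd, or a
\emph{pair block} \((c,c')\), with \(c>c'\ge2\) and \(c\equiv c'\pmod2\).

A \emph{demand} asks for \(A\) rungs of size \(2\), for \(B\) rungs of size
\(3\), for \(\varphi\) faces of size one, and for faces of the sizes listed in
finitely many blocks. A \emph{datum} is a board together with a demand
involving the same number \(m\) of letters. It is \emph{realizable} if the
letters of the board carry a patch whose faces can be partitioned into the
demanded items.
\end{definition}

We write \(f\) for the number of singles of a board, and \(L\) for the number
of its letters in rows of length at least four. A \(j\)-segment can be
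\emph{cut} from the beginning of a \(k\)-row if \(k=j\) or \(k\ge j+2\). The
remainder, if nonempty, is again a row. Such a cut lowers \(L\) by at most
\(j+3\). If \(L>0\), a \(2\)-segment can always be cut.

There are two kinds of \emph{reduction}. The first removes the letters of a
patch from the board and deletes from the demand the items that the patch
supplies. The second is the following.

\begin{definition}[Starting a block]\label{def:start}
For a pair block \((c,c')\) and a core of type \((a,a')\), put
\[
  j_1=c'-a',\qquad j_2=\frac{(c-c')-(a-a')}2 .
\]
For an odd block \((c)\) and a core of type \((a)\), put \(j_1=0\) and
\(j_2=(c-a)/2\). Suppose that \(j_1,j_2\) are nonnegative integers. To
\emph{start} the block with this core, remove the letters of the core from the
board and the block from the demand. For each \(j_i=1\), remove one more
\(2\)-segment. Write each \(j_i\ge2\) as a sum of twos and threes, using at
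least one three unless \(j_i\in\{2,4\}\), and add rungs of these sizes to the
demand.
\end{definition}

\begin{proposition}[Expansion]\label{prop:expansion}
If a reduction of a datum is realizable, so is the datum itself.
\end{proposition}

\begin{proof}
Take the union of a realization with the removed patches. This settles
reductions of the first kind. For a start, the removed \(2\)-segments and the
added rungs provide a \(j_i\)-rung whenever \(j_i>0\). Glue the \(j_1\)-rung to
the joining arrow of the core and the \(j_2\)-rung to its loop. The resulting
faces have sizes \(a+j_1+2j_2=c\) and, for a pair block, \(a'+j_1=c'\).
\end{proof}

\begin{lemma}[Pair blocks on two \(3\)-segments]\label{lem:two-threes}
A pair block can be eliminated from the demand by a reduction that uses two
\(3\)-segments and at most three \(2\)-segments. For the block \((4,2)\), we
assume here that \(A+B\ge1\).
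\end{lemma}

\begin{proof}
If \(c'\ge3\), start the block with P4. If \(c'=2\) and \(c\ge6\), start it
with P15. The patch P17 supplies the block \((4,2)\) together with a
\(2\)-rung. One more \(2\)-segment turns that rung into a \(3\)-rung if needed.
\end{proof}

\subsection{Balanced boards}

For \(k\ge2\), put \(T(k)=(k-\omega(k))/3\). This is an integer, equal to zero
for \(k\le4\) and positive for \(k\ge5\). For a board with row lengths
\(k_1,\ldots,k_r\), put
\[
  E=\sum_{i=1}^r(k_i-4)-3f=m-4(r+f),\qquad
  K=\sum_{i=1}^rT(k_i)+\eta,
\]
where \(\eta=1\) if there is a \(3\)-row and \(\eta=0\) otherwise.

\begin{definition}[Admissible datum]
A board is \emph{balanced} if at least one of the conditions
\[
  f=0,\qquad E\ge-7,\qquad f<K
\]
holds. A datum is \emph{admissible} if its board is balanced and
\(f\varphi=0\).
\end{definition}

If \(1\le f<K\), then some row has length at least five. Consequently,
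\begin{equation}\label{eq:short}
  \text{a balanced board with \(f\ge1\) and no row longer than \(4\) has
  \(E\ge-7\).}
\end{equation}
Singles will be removed by three moves.
\begin{enumerate}[label=\textnormal{M\arabic*.}]
\item Remove a single and cut a \(3\)-segment, taking a whole \(3\)-row if
there is one.
\item Remove two singles and cut a \(4\)-segment.
\item Remove a single and a whole \(5\)-row.
\end{enumerate}
Call a board \emph{special} if \(f=2\) and all its rows have length four. Such
a board has \(E=-6\), so it is balanced.

\begin{lemma}[Preserving balance]\label{lem:moves}
\leavevmode
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Cutting a \(2\)-segment or a \(4\)-segment lowers \(K\) by at most two.
\item None of the three moves lowers \(E\) or \(K-f\). Hence they preserve
balance.
\item On a balanced board with \(f\ge1\) and \(m\) even, M1 is possible unless
the board is special.
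\item On a balanced board with \(f\ge2\) and \(m\ge6\), M2 or M3 is possible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let \(j\in\{2,4\}\). The cut does not lower \(\eta\), and \(T(j)=0\). For
\(k\ge j+2\), the integer \(T(k)-T(k-j)\) is at most \((j+4)/3<3\).

(b) Removing a single raises \(E\) by three. Cutting a \(j\)-segment lowers it
by at most \(j\), and removing a \(5\)-row lowers it by one. This proves the
claim for \(E\). The claim for \(K-f\) follows from (a) for M2, and from
\(T(5)=1\) for M3. If M1 takes a \(3\)-row, then \(K\) drops by at most one.
Otherwise \(\eta=0\), and M1 cuts a \(k\)-row with \(k\ge5\). For \(k\ne6\), we
have \(T(k)-T(k-3)=1\). For \(k=6\), this difference is two, but \(\eta\)
becomes one.

(c) If M1 is impossible, all rows have length \(2\) or \(4\), so \(f\) is even.
By \eqref{eq:short}, \(f=2\) and there is no \(2\)-row.

(d) If both moves are impossible, all rows have length \(2\) or \(3\). By
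\eqref{eq:short}, \(f=2\) and there is at most one row. Thus \(m\le5\).
\end{proof}

\section{Data without blocks}\label{sec:no-blocks}

In this section the demand contains no block, so that \(m=4A+6B+\varphi\). We
first locate the possible failures on boards without singles. We then show that
the singles of a balanced board can be absorbed without running into one of
these failures.

\subsection{Boards without singles}

\begin{proposition}[The congruence obstruction]\label{prop:no-singles}
Consider a datum with no blocks and no singles, and let \(t\) be the number of
its rows of odd length. If the datum is not realizable, then all of the
following hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The integer \(t-2B-\varphi\) is positive and congruent to \(2\) modulo
\(4\).
\item Every row has length at most four, and no row is a \(2\)-cycle of
\(\sigma\).
\item If \(\varphi=0\), there is a \(2\)-row.
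\item If there are at least two \(4\)-rows, then \(B=\varphi=0\).
\end{enumerate}
\end{proposition}

\begin{proof}
Cut one \(3\)-segment from each odd row, and cut everything else into
\(2\)-segments. Note that \(t\equiv m\equiv\varphi\pmod2\). Two \(3\)-segments
supply a \(3\)-rung, by P4. One \(3\)-segment supplies a face of size one and
leaves a \(2\)-segment.

Suppose that \(t\le2B+\varphi\). Make \(b=\min(B,\lfloor t/2\rfloor)\) rungs by
P4. Then \(t-2b\le\varphi\): this is clear if \(b=B\), and it follows from
parity otherwise. Use each remaining \(3\)-segment for a face of size one. Only
\(2\)-segments are left, and they supply the rest of the demand.

We may thus assume that the even integer \(t'=t-2B-\varphi\) is positive.
Supply all \(3\)-rungs and all faces of size one from \(3\)-segments. There
remain \(t'\) segments of length three, which we may choose freely, and \(d\)
segments of length two, where \(3t'+2d=4A\). If \(4\mid t'\), then \(d\) is
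even, and copies of P6 and pairs of \(2\)-segments supply the \(2\)-rungs. This
proves (i). It also shows that \(d\) is odd in the non-realizable case.

It now suffices to change \(t'\) by two. This can be done in each of the
following situations.
\begin{itemize}
\item There is an odd row of length at least five. Keep its \(3\)-segment among
the \(t'\), rejoin it to the adjacent \(2\)-segment, and apply P5.
\item There is an even row of length at least six. Recut three consecutive
\(2\)-segments as two \(3\)-segments.
\item Some row is a \(2\)-cycle of \(\sigma\). Apply P7.
\item There are two \(4\)-rows and \(B\ge1\). Make one of the \(3\)-rungs from
three \(2\)-segments, which releases two \(3\)-segments.
\item There is a \(4\)-row and \(\varphi\ge1\). Take one of the faces of size
one from the end of that row. This creates one \(3\)-segment and releases
another.
\end{itemize}
Hence (ii) and (iv) hold. Finally, if \(\varphi=0\), the \(d\) segments of
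length two all come from \(2\)-rows and \(4\)-rows. Since \(d\) is odd, (iii)
follows.
\end{proof}

\subsection{Absorbing the singles}

\begin{proposition}[Balanced boards with singles]\label{prop:singles}
An admissible datum with no blocks and with \(f\ge1\) is realizable.
\end{proposition}

\begin{proof}
Here \(\varphi=0\), so \(m=4A+6B\) is even. We argue by induction on \(m\),
using Proposition~\ref{prop:expansion} and Lemma~\ref{lem:moves}.

\emph{Case 1: the board is special.}
Then \(m\equiv2\pmod4\), so \(B\ge1\) and there is a \(4\)-row. Supply a
\(3\)-rung by M2 and P3. No singles or odd rows remain, and
Proposition~\ref{prop:no-singles}(i) shows that the reduced datum is
realizable.

\emph{Case 2: the board is not special and \(A\ge1\).}
Supply a \(2\)-rung by M1 and P2. If a single remains, apply the induction
hypothesis. Otherwise, suppose that the reduced datum is not realizable. By
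Proposition~\ref{prop:no-singles}, its board has at least two \(3\)-rows, a
\(2\)-row, and no row longer than four. Its value of \(E\) is therefore at most
\(-4\).

A cut creates at most one \(3\)-row. So the original board had a \(3\)-row, and
M1 removed a whole one. In particular, the original board had no row longer
than four, and \eqref{eq:short} gives \(E\ge-7\) for it. Removing a single and
a \(3\)-row raises \(E\) by four. The reduced board thus has \(E\ge-3\), a
contradiction.

\emph{Case 3: the board is not special and \(A=0\).}
We supply one \(3\)-rung. If \(f\ge2\), use M2 with P3, or else M3. In the
latter case, split the \(5\)-row into segments of lengths three and two, and
glue P2 to P1. If \(f=1\), apply M1. The remaining \(6B-4\) letters cannot all
lie in \(3\)-rows, so a \(2\)-segment can be cut. Again glue P2 to P1.

The reduced datum is admissible. If it has a single, apply the induction
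hypothesis. Otherwise it has \(6(B-1)\) letters and hence at most \(2(B-1)\)
odd rows. It is then realizable by Proposition~\ref{prop:no-singles}(i).
\end{proof}

\section{Reduction of blocks}\label{sec:blocks}

We now eliminate the blocks one at a time while keeping the datum admissible.
The pieces used are recorded in the statements, because
Section~\ref{sec:residual} may have to revise the last step.

Every reduction below cuts at most two segments of length three, or one of
length four or five, together with at most three of length two. It therefore
lowers \(L\) by at most \(2\cdot6+3\cdot5=27\). We assume \(L\ge30\), so the
required \(2\)-segments are always available.

\subsection{The odd block}

\begin{proposition}[Reduction of an odd block]\label{prop:odd}
Consider a datum with exactly one odd block \((c)\), with \(L\ge30\) and
\(f\varphi=0\). Assume that
\begin{equation}\label{eq:initial}
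  f=0,\qquad\text{or}\qquad E\ge-7,\qquad\text{or}\qquad f\le K-2 .
\end{equation}
Then the block can be eliminated so that the reduced datum is admissible.
Either the reduced board has no odd row, or the reduction is a start whose
pieces, apart from \(2\)-segments, are one of the following:
\begin{enumerate}[label=\textnormal{(O\arabic*)}]
\item one \(3\)-segment, which is a whole \(3\)-row if there is one; here no
\(2\)-segment is used unless \(c=5\);
\item one single;
\item one \(3\)-segment and two singles.
\end{enumerate}
\end{proposition}

\begin{proof}
A start with a core of type \((3)\) needs an extra \(2\)-segment only when
\(c=5\).

Suppose first that \(f=0\). If a \(3\)-segment can be cut, start with P8 as in
(O1). Otherwise all rows have length \(2\) or \(4\). Then \(m\) is even, so
\(\varphi\) is odd. Split a \(4\)-row into a \(3\)-segment and a face of size
one, and start with P8. The remaining rows are even.

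Now let \(f\ge1\), so that \(\varphi=0\) and \(m\) is odd. If \(c\ne5\), start
with P9. This raises \(E\) and, by Lemma~\ref{lem:moves}(a), lowers \(K-f\) by
at most one. The reduced board is balanced by \eqref{eq:initial}. If \(c=5\)
and \(f=1\), start with P9 again; no single remains.

Finally, let \(c=5\) and \(f\ge2\). If M1 were impossible, all rows would have
length \(2\) or \(4\). Then \(K=0\), and \(f\) would be odd and hence at least
three, so that \(E\le-9\). This contradicts \eqref{eq:initial}. Apply M1,
remove a second single, and start with P10. Neither \(E\) nor \(K-f\)
decreases.
\end{proof}

\subsection{Pair blocks}

\begin{proposition}[Reduction of a pair block]\label{prop:pair}
Consider an admissible datum with \(L\ge30\) and no odd block. Let \((c,c')\)
be one of its blocks. If \((c,c')=(4,2)\), assume that it is the only block.
Then this block can be eliminated so that the reduced datum is admissible.
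Either the reduced board has a \(5\)-row, or the reduction is a start whose
pieces, apart from \(2\)-segments, are one of the following:
\begin{enumerate}[label=\textnormal{(Q\arabic*)}]
\item one \(4\)-segment;
\item \(s\) singles and \(s\) segments of length three, where
\(s\in\{1,2\}\);
\item one \(4\)-segment and two singles.
\end{enumerate}
\end{proposition}

\begin{proof}
Every pair block can be started with a core of type \((3,1)\) or \((4,2)\). For
type \((3,1)\), we have \(j_1=1\) exactly when \(c'=2\), and \(j_2=1\) exactly
when \(c-c'=4\). If \(f\ge1\), then \(\varphi=0\) and \(m\) is even, so
Lemma~\ref{lem:moves}(c) applies.

\emph{Case 1: \(f=0\).}
If a \(4\)-segment can be cut, start with P11. Otherwise all rows have length
\(2\), \(3\), or \(5\), and there are at least six \(5\)-rows. Apply
Lemma~\ref{lem:two-threes} with segments from three of them. This is possible
unless the block is \((4,2)\) and \(A=B=0\). In that event \(\varphi=m-6>0\).
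Split a \(5\)-row into a \(4\)-segment and a face of size one, and start with
P11. In both situations a \(5\)-row survives.

\emph{Case 2: \(f=1\), or the board is special.}
If \(f=1\), use M1 and start with P12. If the board is special, use M2 and
start with P13. No single remains, so the reduced board is balanced.

\emph{Case 3: \(f\ge2\) and the board is not special.}
If \(c'\ne2\) and \(c-c'\ne4\), use M1 and start with P12. No further piece is
needed.

Suppose that exactly one of \(c'=2\) and \(c-c'=4\) holds. If M2 is possible,
use it and start with P13 or P14, respectively. Neither \(j_i\) then equals
one. Otherwise use M3, split the \(5\)-row into segments of lengths three and
two, and start with P12. This start needs exactly that one \(2\)-segment.

If both equalities hold, the block is \((6,2)\). Apply M1 and form P12. The new
board is balanced, has a single, and has even size. If it is special, complete
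the start with the two halves of a \(4\)-row; the board stays special.
Otherwise apply M1 again and form a second P12. In both copies the joining
arrow runs from the face of size three to the face of size one. Gluing along
these arrows gives a core of type \((6,2)\), for which \(j_1=j_2=0\).

Throughout Case~3, the reduced board is either special or obtained by the moves
M1--M3 alone. It is balanced by Lemma~\ref{lem:moves}(b).
\end{proof}

\section{The residual case}\label{sec:residual}

Once the last block has been eliminated, only the obstruction of
Proposition~\ref{prop:no-singles} can remain. We show that in this event a
different reduction of the last block succeeds.

\begin{proposition}[Revising the last block]\label{prop:last}
Let \(D\) be a datum with exactly one block, satisfying the hypotheses of
Proposition~\ref{prop:odd} or Proposition~\ref{prop:pair}. Suppose that the
reduced datum \(D'\) given there has \(L\ge40\). If the block is odd, suppose
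also that every row of \(D\) is a whole cycle of \(\sigma\). Then \(D\) is
realizable.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:expansion}, we may assume that \(D'\) is not
realizable. Propositions~\ref{prop:singles} and~\ref{prop:no-singles} then
describe \(D'\). It has no singles and no row longer than four, so it has at
least ten \(4\)-rows. Hence \(B=\varphi=0\) and \(A\ge10\). Its number \(t\) of
odd rows, all of length three, satisfies \(t\equiv2\pmod4\). It also has a
\(2\)-row that is not a cycle of \(\sigma\).

Since \(D'\) has an odd row and no \(5\)-row, the reduction was a start of one
of the types (O1)--(O3), (Q1)--(Q3). It added no \(3\)-rung. By the convention
in Definition~\ref{def:start}, it added at most four \(2\)-rungs. Thus \(D\)
demands at least six \(2\)-rungs.

Type (O1) with \(c\ne5\) cannot occur. Indeed, its only cut creates at most one
\(3\)-row, whereas \(D'\) has at least two. So \(D\) had a \(3\)-row, and the
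start removed a whole row and nothing else. Every row of \(D'\) would then be a
cycle of \(\sigma\), which is false.

In the other cases, return to the demand of \(D\). Regard its board as the
board of \(D'\) together with the pieces used by the start, kept as separate
rows and singles. Choose two \(3\)-rows \(R,R'\) of \(D'\). Reduce as in
Table~\ref{tab:revision}, cutting any required \(2\)-segments from \(4\)-rows.
Each use of P2, P16, or P17 supplies one of the demanded \(2\)-rungs, and there
are at most three such uses.

\begin{table}[H]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}l p{0.74\linewidth}@{}}
\hline
Type & Revised reduction\\
\hline
(O1), \(c=5\) & Apply P16 to \(R\), \(R'\), and the returned \(3\)-segment.\\
(O2) & Apply P2 to \(R\) and the single. Start the block with P8 on \(R'\).\\
(O3) & Apply P2 twice, to \(R\), \(R'\), and the two singles. Start the block
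with P8 on the returned \(3\)-segment.\\
(Q1) & Apply Lemma~\ref{lem:two-threes} to \(R\) and \(R'\).\\
(Q2) & Apply P2 to each returned single with a returned \(3\)-segment. Apply
Lemma~\ref{lem:two-threes} to \(R\) and \(R'\).\\
(Q3) & Apply P2 twice, to \(R\), \(R'\), and the two singles. Start the block
with P11 on the returned \(4\)-segment.\\
\hline
\end{tabular}
\caption{Reductions that consume two additional \(3\)-rows.}
\label{tab:revision}
\end{table}

Every line consumes \(R\), \(R'\), and all returned singles and
\(3\)-segments. The resulting datum has no blocks and no singles. It has
exactly \(t-2\) odd rows and at least two \(4\)-rows. If it were not
realizable, parts (iv) and (i) of Proposition~\ref{prop:no-singles} would give
\(t-2\equiv2\pmod4\), which is false. Proposition~\ref{prop:expansion} now
realizes \(D\).
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

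We first combine the reductions into one criterion, which contains the covering
assertions of Theorems~\ref{thm:main} and~\ref{thm:weight}. The density
estimate then follows by counting. The \emph{full board} of \(\sigma\) has the
fixed points of \(\sigma\) as its singles and the other cycles as its rows.

\begin{proposition}[Covering criterion]\label{prop:criterion}
If \(L(\sigma)\ge24\sqrt n\) and the full board of \(\sigma\) satisfies
\eqref{eq:initial}, then \(\sigma\) is covering.
\end{proposition}

\begin{proof}
Let \(\mu\) be the cycle type of an even permutation. For each part \(1\),
demand a face of size one. Pair off equal parts \(j\ge2\) as far as possible.
For each such pair, demand \(2\)-rungs and \(3\)-rungs whose sizes sum to
\(j\). The remaining \(q\) parts are distinct and at least two, and an even
number of them are even. They can therefore be grouped into
\(p=\lceil q/2\rceil\) blocks, with at most one odd block and at most one block
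\((4,2)\).

If this demand is realized on the full board, gluing the rungs produces a
\(\tau\) for which \(\gamma(\tau)\) has type \(\mu\). So it suffices to realize
this datum.

We have \(q(q+3)/2\le n\). For \(q\ge1\) this gives \((q+1)^2\le2n\), so in all
cases \(p\le\sqrt{n/2}\). Also \(\sqrt n\ge24\), because \(L(\sigma)\le n\).
Hence
\begin{equation}\label{eq:budget}
  L(\sigma)-27p\ge4\sqrt n\ge96 .
\end{equation}

First use \(\min(f,\varphi)\) singles as faces of size one. This preserves
\eqref{eq:initial} and all the rows, and it achieves \(f\varphi=0\). Suppose
that \(p=0\). If a single remains, apply Proposition~\ref{prop:singles}.
Otherwise, a failure in Proposition~\ref{prop:no-singles} would force at least
two \(4\)-rows by (ii), then \(\varphi=0\) by (iv), and then a \(2\)-row by
(iii). That row is a cycle of \(\sigma\), contrary to (ii).

If \(p\ge1\), eliminate the blocks by Propositions~\ref{prop:odd}
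and~\ref{prop:pair}. Take the odd block first and the block \((4,2)\) last,
when they are present. By \eqref{eq:budget}, we have \(L\ge96\) at every stage.
If the last block is odd, it is the only block, and no row has been cut before
it. Proposition~\ref{prop:last} therefore realizes the datum in which one block
remains. Repeated expansion realizes the original datum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis is equivalent to \(4\ell(\sigma)\le n+7\). The full board thus
has \(E=n-4\ell(\sigma)\ge-7\). For \(n\ge10^4\),
\[
  L(\sigma)\ge n-3\ell(\sigma)\ge\frac{n-21}4\ge24\sqrt n .
\]
Proposition~\ref{prop:criterion} shows that \(\sigma\) is covering. The
permutation in Lemma~\ref{lem:obstructions}(a) has \(\lceil n/4\rceil+2\)
cycles and is not covering.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
Sum \((k-\omega(k))/3\) over the cycles of \(\sigma\). A fixed point
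contributes \(-1\), and a longer cycle contributes \(T(k)\). On the full board,
therefore,
\[
  K-f\ge\frac{n-\omega(\sigma)}3 .
\]
Either hypothesis now gives \eqref{eq:initial}, and
Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
The function \(F(x)/x^4\) tends to infinity at both ends of \((0,1)\). It
attains its minimum at some \(\rho\in(0,1)\), and \(\rho F'(\rho)=4F(\rho)\).
We use the cycle-index identity
\begin{equation}\label{eq:cycle-index}
  \sum_{n\ge0}\frac{x^n}{n!}\sum_{\sigma\in\Sn}\prod_{k\ge1}
  z_k^{n_k(\sigma)}=\exp\Bigl(\sum_{k\ge1}\frac{z_kx^k}k\Bigr),
\end{equation}
where \(n_k(\sigma)\) is the number of \(k\)-cycles of \(\sigma\).

\emph{Upper bound.}
Larsen and Tiep \cite[Theorem~3]{LT} proved that, for large \(n\), every class
of \(\An\) that is not a class of \(\Sn\) has a square containing
\(\An\setminus\{1\}\). Hence, for large \(n\), each of the four sets in the
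theorem is normal in \(\Sn\) and consists of non-covering permutations. By
Theorem~\ref{thm:weight}, such a permutation has \(\omega(\sigma)>n-6\) or
\(L(\sigma)<24\sqrt n\).

In \eqref{eq:cycle-index}, take \(x=\rho\) and \(z_k=u^{\omega(k)/4}\), where
\(u=n/(4F(\rho))\ge1\). The proportion of permutations with
\(\omega(\sigma)>n-6\) is at most
\[
  u^{-(n-6)/4}\rho^{-n}
  \exp\Bigl(uF(\rho)+u^{3/4}\log\frac1{1-\rho}\Bigr)
  =\exp\Bigl(-\frac n4\log n+\kappa n+O(n^{3/4})\Bigr).
\]
If \(L(\sigma)<24\sqrt n\), then \(\ell(\sigma)\ge n/3-8\sqrt n\). The average
of \(n^{\ell(\sigma)}\) over \(\Sn\) is \(\binom{2n-1}n\le4^n\). These
permutations thus have proportion at most \(4^nn^{-n/3+8\sqrt n}\), which is
negligible in comparison.

\emph{Lower bound.}
Choose \(h\equiv n\pmod6\) with \(n/4+3\le h<n/4+9\). Let \(W\) be the set of
permutations with exactly \(h\) cycles, all of length \(1\) modulo \(3\). They
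are even, and they are not covering by Lemma~\ref{lem:obstructions}(b). Let
\(Y_1,Y_2,\ldots\) be independent random variables with
\[
  \Pr(Y_i=j)=\frac{\rho^{3j+1}}{(3j+1)F(\rho)}\qquad(j\ge0).
\]
They have span one and finite positive variance. Their mean is one, because
\(\rho F'(\rho)=4F(\rho)\). By \eqref{eq:cycle-index},
\[
  \frac{|W|}{n!}=\frac{[x^n]F(x)^h}{h!}
  =\frac{F(\rho)^h}{\rho^n\,h!}\,
   \Pr\Bigl(Y_1+\cdots+Y_h=\frac{n-h}3\Bigr).
\]
The local limit theorem \cite[\S49]{GK} says that, for such variables, an
integer at bounded distance from the mean of the sum has probability of order
\(h^{-1/2}\). It applies because \((n-h)/3=h+O(1)\). Stirling's formula now
gives
\[
  \log\frac{|W|}{n!}=-\frac n4\log n+\kappa n+O(\log n).
\]
The group \(\Sn\) has \(e^{O(\sqrt n)}\) classes, so \(W\) contains a class of
size at least \(|W|e^{-O(\sqrt n)}\). For large \(n\), this class has a
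repeated cycle length, so it is also a class of \(\An\). Its square contains
\(1\) but is not \(\An\). It gives the lower bound in all four cases.
\end{proof}

\subsection*{Declaration on the use of AI}

This article, including its proofs, was produced by an AI model. No step relies
on a computer calculation; every line of Table~\ref{tab:patches} can be checked
by multiplying two permutations of at most twelve letters.

\end{document}
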